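\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wH}{\widetilde H}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Defres}{Defres}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

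\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Obstruction groups for gluing $p$-local biset functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the gluing obstruction groups of Co\c skun and Yal\c c\i n for every
finite $p$-group $G$ and every biset functor over a $p$-local ring, in all
nonnegative degrees. They are direct sums, with explicit multiplicities, of groups
that depend only on the functor and on a Roquette group. This gives the exact range
in which they vanish. In particular, the gluing problem at $G$ is solvable for all
$p$-local biset functors if and only if the poset of elementary abelian subgroups
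of $G$ of rank at least $2$ is empty or contractible. For $p$ odd, it is solvable for
all biset functors over $\Zz$ if and only if the elements of order $p$ in $G$ commute.
\end{abstract}

\maketitle

\section{Introduction and definitions}

Fix a prime $p$ and a commutative ring $R$ with unity. For finite $p$-groups $P$ and
$G$, let $RB(P,G)$ be the Burnside module of $(P,G)$-bisets. Its elements are the
morphisms from $G$ to $P$ in the $p$-biset category, and a \emph{$p$-biset functor}
over $R$ is an $R$-linear functor from this category to $R$-modules
(see \cite{Bouc-Book}). A biset functor given only on the subquotients of one
$p$-group is the restriction of its left Kan extension, so our results cover such
functors too. The ring $R$ is \emph{$p$-local} if all integers prime to $p$ are units
in $R$.

A section $(U,V)$ of $G$, that is, a pair $V\nor U\le G$, determines the
deflation-restriction biset $\Defres^G_{U/V}$ and its opposite $\Indinf^G_{U/V}$.
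When $C\le G$ has order $p$ we abbreviate $\Defres^G_{C_G(C)/C}$ to $\Des_C$. The
common kernel in $F(G)$ of all proper deflations is denoted by $\partial F(G)$.

\begin{defn}
A \textbf{gluing datum} for $F$ at $G$ is a conjugation invariant family of elements
$f_Q\in F(N_G(Q)/Q)$, for $1<Q\le G$, such that $f_Q$ and $f_{Q'}$ have the same image
in $F\bigl((N_G(Q)\cap N_G(Q'))/Q'\bigr)$ whenever $Q\nor Q'$. Let $r_G^F$ be the map
taking $f\in F(G)$ to the gluing datum $(\Defres^G_{N_G(Q)/Q}f)_Q$. The
\textbf{gluing problem} asks for a preimage of a given datum under $r_G^F$, and the
\textbf{obstruction group} $\Obs(F(G))$ is the cokernel of $r_G^F$.
\end{defn}

For $p$ odd, the gluing problem was studied by Bouc and Th\'evenaz \cite{BT-Glue} for
the torsion part of the Dade group, and by Bouc \cite{Bouc-Glue} for the whole Dade
group $D$. Co\c skun \cite{Coskun} treated the Borel--Smith functions and the duals of
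the Burnside and rational representation functors. In these papers the obstructions are
described by means of the poset $\cA_{\ge2}(G)$ of elementary abelian subgroups of $G$
of rank at least $2$.

Co\c skun and Yal\c c\i n \cite{CY} introduced a category $\cD_G^*$ of sections of $G$
whose reduced cohomology groups $\wH^n(\cD_G^*;F)$, $n\ge-1$, begin with
\[
\wH^{-1}(\cD_G^*;F)=\ker r_G^F,\qquad \wH^0(\cD_G^*;F)=\Obs(F(G)).
\]
They identified these groups with higher limits over the Quillen category
\cite[Theorem 1.4]{CY}, and deduced for $p$-local $R$ that they vanish when
$n\ge\rk(G)$ \cite[Proposition 5.4]{CY}. Here $\rk(G)$ is the largest rank of an
elementary abelian subgroup. Their explicit calculations concern rhetorical functors
in degrees at most $1$, and functors related to the Dade group, notably
$\Obs(D(G))$ for $p$ odd \cite[Theorem 1.5]{CY}.

Here we calculate $\wH^n(\cD_G^*;F)$ for all $n\ge0$ and all functors $F$ over a
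$p$-local ring. The answer has two ingredients, one depending only on $G$ and the other
only on $F$. Recall that a \emph{Roquette group} is a $p$-group with no normal subgroup
isomorphic to $C_p\times C_p$. Such a group is cyclic, generalized quaternion, or
dihedral or semidihedral of order at least $16$ \cite[Section 9.3]{Bouc-Book}.

\begin{defn}\label{def:R}
For a $p$-group $G\ne1$ we define recursively a finite list $\cR(G)$ of pairs $(L,d)$,
with repetitions allowed, where $L\neq 1$ is a Roquette group and $d\ge0$. If $G$ is a
Roquette group, the list consists of $(G,0)$. Otherwise choose $K\nor G$ with
$K\cong C_p\times C_p$, and put
\[
\cR(G)=\coprod_C\ \{(L,d+1)\mid (L,d)\in\cR(C_G(C)/C)\},
\]
where $C$ runs over the conjugacy classes of subgroups of order $p$ which do not
centralize $K$. Any choice of the subgroups $K$ may be used. If $K$ is central, the
list is empty.
\end{defn}

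If $\cH$ is a set of normal subgroups of $G$, let $F[G,\cH]\subseteq F(G)$ be the common
kernel of the maps $\Des_C$, where $C$ has order $p$ and lies in a member of $\cH$.

\begin{defn}\label{def:Phi}
Let $L\ne1$ be a Roquette group and $Z$ its central subgroup of order $p$. For $i\ge1$,
let $X_i$ be the nonabelian group of order $p^3$ generated by two elements $a_i,b_i$ of
order $p$. Form the central product $L_j=L\circ X_1\circ\dots\circ X_j$, with each
$Z(X_i)$ identified with $Z$, and set
\[
\cH_j=\{L\}\cup\{\langle a_i,Z\rangle,\langle b_i,Z\rangle\mid 1\le i\le j\},\qquad
\cH'_{j+1}=\cH_j\cup\{\langle a_{j+1},Z\rangle\}.
\]
The centralizer of $b_{j+1}$ in $L_{j+1}$ is $\langle b_{j+1}\rangle\times L_j$. For
$j\ge0$ we define
\[
\Phi_j(F;L)=\Coker\bigl(\Des_{\langle b_{j+1}\rangle}\colon
F[L_{j+1},\cH'_{j+1}]\longrightarrow F[L_j,\cH_j]\bigr).
\]
Let $\Phi_{-1}(F;L)$ be the cokernel of
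$(\Des_C)\colon\partial F(L)\to\bigoplus_C\partial F(C_L(C)/C)$, where $C$ runs over the
classes of noncentral subgroups of order $p$. It is zero unless $L$ is dihedral or
semidihedral. For $j\le-2$ we put $\Phi_j(F;L)=0$.
\end{defn}

\begin{thm}\label{thm:Main1}
Let $G\ne1$ be a $p$-group and $F$ a $p$-biset functor over a $p$-local ring. For every
$n\ge0$ there is an isomorphism, natural in $F$,
\begin{equation}\label{eqn:Main}
\wH^n(\cD_G^*;F)\cong\bigoplus_{(L,d)\in\cR(G)}\Phi_{d-n-1}(F;L).
\end{equation}
When $p$ is odd this reads
\begin{equation}\label{eqn:MainOdd}
\wH^n(\cD_G^*;F)\cong\bigoplus_X\Phi_{d(X)-n-1}(F;C_G(X))^{\oplus m(X)},
\end{equation}
where $X$ runs over the conjugacy classes of extraspecial subgroups of exponent $p$ with
$C_G(X)$ cyclic, $|X|=p^{2d(X)+1}$, and $m(X)=p^{d(X)^2}/|N_G(X):XC_G(X)|$.
\end{thm}

In particular, if $Z(G)$ is not cyclic, then every gluing datum for every $p$-local
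functor has a solution. For rhetorical functors this was shown in
\cite[Proposition 6.6]{CY}. The proof of Theorem \ref{thm:Main1} is completed in Section
\ref{sect:Reduction}. Its main step is to show that a certain operator on Burnside
rings is unipotent modulo $p$ (Proposition \ref{pro:Key}). For rational $p$-biset
functors, a class containing the rhetorical ones, the formula holds over every ring
(Theorem \ref{thm:Rational}).

Using Theorem \ref{thm:Main1}, we replace the bound $\rk(G)$ by the exact bound for each
group.

\begin{thm}\label{thm:Main2}
Let $G\ne1$ be a $p$-group and $R\ne0$ a $p$-local ring. If $p=2$, assume that $2$ is not
a unit in $R$. For $n\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\wH^n(\cD_G^*;F)=0$ for every $p$-biset functor $F$ over $R$.
\item[(ii)] $\wH_i(\cA_{\ge2}(G);\Zz)=0$ for all $i\ge n$.
\end{enumerate}
For $p$ odd, they hold if and only if no extraspecial subgroup of exponent $p$ and order
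at least $p^{2n+3}$ has cyclic centralizer in $G$. For every $p$, we have $\Obs(F(G))=0$
for all $F$ over $R$ if and only if $\cA_{\ge2}(G)$ is empty or contractible.
\end{thm}

The implication (ii)$\Rightarrow$(i) does not use the assumption on $2$. The hypothesis
that $R$ is $p$-local cannot be removed from these theorems, because over the integers
the criterion is different.

\begin{thm}\label{thm:Main3}
Let $G\ne1$ be a $p$-group with $p$ odd. Then $\Obs(F(G))=0$ for every $p$-biset functor
$F$ over $\Zz$ if and only if any two elements of order $p$ in $G$ commute.
\end{thm}

We do not determine the exact vanishing range over general rings, nor the analogue of
Theorem \ref{thm:Main3} for $p=2$.

Section \ref{sect:Ext} expresses the obstruction groups as ext-groups in the category of
$p$-biset functors. Section \ref{sect:Projective} constructs the projective functors that
we need, and Section \ref{sect:Reduction} uses them to prove Theorem \ref{thm:Main1}.
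Rational functors are the subject of Section \ref{sect:Rational}. Theorems
\ref{thm:Main2} and \ref{thm:Main3} are proved in Sections \ref{sect:Vanishing} and
\ref{sect:Integers}.

\section{Obstruction groups and functors of free bisets}\label{sect:Ext}

In this section the ring $R$ is arbitrary. We introduce certain quotients of
representable functors and relate them to the gluing problem. Unadorned $\Hom$ and $\Ext$
refer to the category of $p$-biset functors over $R$.

Write $Y_G=RB(-,G)$, so that $\Hom(Y_G,F)=F(G)$. The module $Y_G(P)$ has a basis of
transitive bisets $[W]=(P\times G)/W$, indexed by the conjugacy classes of subgroups
$W\le P\times G$. We regard $G$ as a subgroup of $P\times G$. Composition with
$\Defres^G_{U/V}$ is the map
\begin{equation}\label{eqn:Basis}
Y_{U/V}\longrightarrow Y_G,\qquad [W/V]\longmapsto[W]\qquad(V\le W\le P\times U).
\end{equation}

\begin{defn}
For a set $\cH$ of normal subgroups of $G$, let $M_{G,\cH}$ be the cokernel of
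$\bigoplus_C Y_{C_G(C)/C}\to Y_G$, where $C$ runs over the subgroups of order $p$ of the
members of $\cH$. We omit the braces when $\cH$ has one member, and write $M_G=M_{G,G}$.
\end{defn}

By construction, $\Hom(M_{G,\cH},F)=F[G,\cH]$. If $H\nor G$ and $W\cap H\ne1$, then
$W\cap H$ contains a central subgroup of $W$ of order $p$. Hence \eqref{eqn:Basis} shows
that $M_{G,\cH}(P)$ is free on the $[W]$ with $W\cap H=1$ for all $H\in\cH$. These are the
transitive bisets on which each member of $\cH$ acts freely.

Recall from \cite{CY} that the objects of $\cD_G$ are the sections of $G$, and that the
morphisms $(U,V)\to(U',V')$ are the cosets $U'g$ with $V'\le{}^gV\le{}^gU\le U'$. The full
subcategory $\cD_G^*$ consists of the sections with $V\ne1$. Let $\mathbf T$ be the quotient
of the constant contravariant functor $R$ on $\cD_G$ by its subfunctor supported on
$\cD_G^*$. By \cite[Remark 4.3]{CY},
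\[
\wH^n(\cD_G^*;F)\cong\Ext^{n+1}_{R\cD_G}(\mathbf T,F)\qquad(n\ge-1).
\]

\begin{pro}\label{pro:Ext}
For $n\ge-1$ there is a natural isomorphism
$\wH^n(\cD_G^*;F)\cong\Ext^{n+1}(M_G,F)$.
\end{pro}

\begin{proof}
We use normal chains, as in Kn\"orr and Robinson \cite{KR}. A normal chain of length
$k\ge0$ is a chain $\sigma=(1=V_0<V_1<\dots<V_k)$ of subgroups of $G$ with $V_i\nor V_k$
for all $i$. It gives a section $(N_G(\sigma),V_k)$. Deleting $V_i$, for $1\le i\le k$, gives
a morphism from this section to that of the shorter chain. The alternating sums of these
morphisms are the differentials of two complexes of projectives,
\[
\mathbf P_k=\bigoplus_\sigma R\Hom_{\cD_G}\bigl(-,(N_G(\sigma),V_k)\bigr),\qquad
\mathbf Y_k=\bigoplus_\sigma Y_{N_G(\sigma)/V_k},
\]
where $\sigma$ runs over the conjugacy classes of normal chains of length $k$. By the
Yoneda lemma, $\Hom_{R\cD_G}(\mathbf P_*,F)\cong\Hom(\mathbf Y_*,F)$. It remains to see that
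the two complexes resolve $\mathbf T$ and $M_G$.

The complex $\mathbf P_*(U,V)$ has as a basis the chains of subgroups of $V$ normalized
by $U$. For $V=1$ it is $R$ in degree $0$. For $V\ne1$, appending $V$ to the chains that do
not end in $V$ gives, up to sign, a contracting homotopy. So $\mathbf P_*$ resolves
$\mathbf T$.

By \eqref{eqn:Basis}, the complex $\mathbf Y_*(P)$ has as a basis the $(P\times G)$-orbits
of pairs $(W,\sigma)$, where $\sigma$ is a chain of subgroups of $W\cap G$ normalized by
$W$. The differential does not change $W$. If $W\cap G\ne1$, the homotopy that appends
$W\cap G$ commutes with conjugation, so it passes to orbits. What remains is $M_G(P)$ in
degree $0$.
\end{proof}

\begin{lem}\label{lem:Filtration}
Let $H\nor G$.
\begin{enumerate}
\item[(a)] Suppose $H$ contains every member of $\cH$. Then $M_{G,\cH}$ has a finite
filtration with quotients $M_{N_G(Q)/Q,\,N_H(Q)/Q}$, one for each $G$-class of subgroups
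$Q\le H$ that meet all members of $\cH$ trivially. The top quotient is $M_{G,H}$, given
by $Q=1$.
\item[(b)] Suppose every subgroup of $G$ meeting $H$ trivially has order at most $p$.
Then there is an exact sequence
\begin{equation}\label{eqn:Recursion}
0\longrightarrow\bigoplus_C M_{C_G(C)/C}\longrightarrow M_{G,H}\longrightarrow M_G
\longrightarrow0,
\end{equation}
where $C$ runs over the classes of subgroups of order $p$ not contained in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) List representatives $Q_1,\dots,Q_s=1$ by decreasing order, and let
$F_i\subseteq M_{G,\cH}$ be the sum of the images of the $Y_{N_G(Q_k)/Q_k}$ with $k\le i$.
By \eqref{eqn:Basis}, $F_i(P)$ is spanned by the $[W]$ for which $W\cap H$ is conjugate to
one of $Q_1,\dots,Q_i$. The map $Y_{N_G(Q_i)/Q_i}\to F_i/F_{i-1}$ kills $[W/Q_i]$ when
$W\cap H>Q_i$. It takes the other basis elements bijectively to a basis, since an element
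conjugating $W$ to $W'$, where $W\cap H=W'\cap H=Q_i$, normalizes $Q_i$.

(b) The kernel of $M_{G,H}(P)\to M_G(P)$ has as a basis the $[W]$ for which $W\cap G$ is
conjugate to one of the subgroups $C$. The map $Y_{C_G(C)/C}\to M_{G,H}$ kills $[W/C]$ when
$W\cap G>C$. As in (a), it takes the other basis elements bijectively to those belonging
to $C$.
\end{proof}

\section{Projective functors}\label{sect:Projective}

Throughout this section $H$ is a normal subgroup of $G$. We show that $M_{G,H}$ is
projective when $H$ is abelian, and also when $Z(H)$ is not cyclic and $R$ is $p$-local.

\subsection{A criterion for projectivity}
For a $p$-group $P$ put $\Gamma=G\times P$. Let $I(P)\subseteq B(G,P)=B(\Gamma)$ be the
$\Zz$-span of the $[W]$ with $W\cap H\ne1$. Equivalently,
\[
I(P)=\sum_{C\le H,\ |C|=p}\Des_C^{\op}\circ B(C_G(C)/C,P).
\]
Thus $I(G)$ is a right ideal of $B(G,G)$, and its elements act on each $I(P)$ by left
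composition. By the Mackey formula, the biset
$\epsilon_{U,V}=\Indinf^G_{U/V}\circ\Defres^G_{U/V}$ acts on $B(\Gamma)$ by
\begin{equation}\label{eqn:Mackey}
\epsilon_{U,V}[W]=\sum_{x\in W\backslash\Gamma/(U\times P)}
\bigl[(W\cap{}^x(U\times P))\cdot{}^xV\bigr].
\end{equation}
It is equal to its opposite, and it lies in $I(G)$ if $V\cap H\ne1$.

\begin{lem}\label{lem:Criterion}
Suppose there is $\theta=\theta^{\op}\in I(G)$ whose determinant on $I(P)$ is a unit in $R$
for every $P$. Then there is an idempotent $\pi=\pi^{\op}\in RB(G,G)$ such that, for every
$F$,
\[
\pi F(G)=F[G,H],\qquad
(1-\pi)F(G)=\sum_{C\le H,\ |C|=p}\Des_C^{\op}F(C_G(C)/C).
\]
In particular $M_{G,H}$ is projective.
\end{lem}

\begin{proof}
Let $\chi$ be the product of the characteristic polynomials of $\theta$ on the groups
$I(C_G(C)/C)$, and put $\pi=\chi(\theta)/\chi(0)$. Then $\pi=\pi^{\op}$. Since
$\Des_C^{\op}\in I(C_G(C)/C)$, we have $\pi\circ\Des_C^{\op}=0$, and hence
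$\Des_C\circ\,\pi=0$. As $1-\pi\in\theta R[\theta]$, we can write
\[
1-\pi=\sum_C\Des_C^{\op}\circ\, x_C=\sum_C x_C^{\op}\circ\Des_C
\]
for suitable morphisms $x_C$. These relations give $\pi(1-\pi)=0$ and both equalities. The
functor $F\mapsto\pi F(G)=\Hom(M_{G,H},F)$ is therefore exact.
\end{proof}

The next proof is a form of the M\"obius inversion used for gluing over abelian groups in
\cite{BT-Glue,Bouc-Glue}.

\begin{pro}\label{pro:Abelian}
If $H$ is abelian, then the conclusions of Lemma \ref{lem:Criterion} hold over every
ring $R$.
\end{pro}

\begin{proof}
Put $\theta=\sum_\sigma(-1)^{k-1}\epsilon_{N_G(\sigma),V_k}$, summed over the $G$-classes of
chains $\sigma=(1<V_1<\dots<V_k)$ in $H$ with $k\ge1$. By \eqref{eqn:Mackey},
$\theta[W]$ is the sum of the terms $(-1)^{k-1}[W']$, where $W'=N_W(\sigma)V_k$, over the
$W$-classes of such chains. Since $H$ normalizes $\sigma$,
\[
W'H=N_W(\sigma)H\le WH,\qquad W'\cap H=(W\cap H)V_k\ge W\cap H.
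\]
Both inclusions are equalities exactly when $W$ normalizes $\sigma$ and $V_k\le W$, and
then $W'=W$. So $\theta$ is triangular on $I(P)$. Its diagonal entry at $[W]$ is the Euler
characteristic of the poset of nontrivial subgroups of $W\cap H$ that are normal in $W$.
This poset has a largest element, so the entry is $1$.
\end{proof}

\subsection{Unipotent operators modulo $p$}
For nonabelian $H$ we need two lemmas on permutation modules.

\begin{lem}\label{lem:Prune}
Let a finite $p$-group $U$ act on finite sets $\cA$ and $\cX$, and let
$(A,x)\mapsto A\cdot x$ be a $U$-map $\cA\times\cX\to\cX$. Define endomorphisms of
$\Ff_p\cX$ by
\[
w(x)=\sum_{A\in\cA}A\cdot x,\qquad w_U(x)=\sum_{A\in\cA^{U_x}}A\cdot x,
\]
where $U_x$ is the stabilizer of $x$. Then $w$ is unipotent if and only if $w_U$ is.
\end{lem}

\begin{proof}
Both maps commute with $U$. They agree on the coinvariants of $\Ff_p\cX$, where each
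nontrivial $U_x$-orbit in $\cA$ contributes a multiple of $p$. The augmentation ideal of
$\Ff_pU$ is nilpotent, so an endomorphism of an $\Ff_pU$-module is nilpotent if and only if
it is nilpotent on the coinvariants.
\end{proof}

Note that the stabilizer of each term $A\cdot x$ of $w_U(x)$ contains $U_x$.

\begin{lem}\label{lem:Normal}
Let $N$ be a finite $p$-group, $Z$ a central subgroup of order $p$, and $H_0\le N$. Let
$\cB$ be the set of all $A\nor N$ with $A\cong C_p\times C_p$ and $Z<A\le H_0$. Assume that
some $K\in\cB$ is central in $H_0$. Let $\cT$ be the set of subgroups $T\le N$ whose center
contains a member of $\cB$, and put $A\cdot T=C_T(A)A$. Then
$v(T)=\sum_{A\in\cB}A\cdot T$ is a unipotent endomorphism of $\Ff_p\cT$.
\end{lem}

\begin{proof}
Bars denote images in $\bar N=N/Z$. The subgroups $\bar A$, $A\in\cB$, generate a central
elementary abelian subgroup $V$ of $\bar N$. Commutators define a map
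$\beta\colon\bar N\times V\to Z\cong\Ff_p$ which is a homomorphism in each variable and is
alternating on $V$. If $\bar K=\langle y\rangle$, then $\beta(V,y)=0$. For
$\bar A=\langle a\rangle$ we have
\begin{equation}\label{eqn:Step}
\overline{A\cdot T}=\{x\in\bar T\mid\beta(x,a)=0\}\,\langle a\rangle.
\end{equation}

For $c\in V$, imitating the Eichler transformations of a symplectic space, define
\[
u_c(x)=x\,y^{\beta(x,c)}\,c^{\,\beta(x,y)}\qquad(x\in\bar N).
\]
This is an endomorphism of $\bar N$ acting trivially on the factors of the series
$1\le\langle y\rangle\le V\le\bar N$. Hence the $u_c$ generate a $p$-group $U$ of
automorphisms of $\bar N$. For $a\in V$ we have $u_c(a)=ay^{\beta(a,c)}$, and so
\[
\beta(u_cx,u_ca)=\beta(x,a)+\beta(x,y)\bigl(\beta(a,c)+\beta(c,a)\bigr)=\beta(x,a).
\]
Let $U$ act on the subgroups of $N$ containing $Z$ through their images in $\bar N$. It
preserves $\cB$, because $u_c(A)$ lies in the elementary abelian group $AK\le H_0$ and is
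central modulo $Z$. Since $U$ preserves $\beta$, it also preserves $\cT$, and
$(A,T)\mapsto A\cdot T$ is a $U$-map by \eqref{eqn:Step}. By Lemma \ref{lem:Prune} it is
enough to show that $v_U$ is unipotent.

For $T\in\cT$, let $E(T)$ be the product of the members of $\cB$ contained in $Z(T)$. It is
elementary abelian, and these members are exactly its subgroups of order $p^2$ containing
$Z$. Their number is $1$ modulo $p$, and so is the number of those fixed by $U_T$. Each of
them satisfies $A\cdot T=T$, so together they contribute $T$ to $v_U(T)$.

Now let $A\in\cB$ be fixed by $U_T$, with $A\not\le E(T)$, and write
$\bar A=\langle a\rangle$. If $c\in\overline{E(T)}$, then $c\in\bar T$ and
$\beta(\bar T,c)=0$, so $u_c\in U_T$. Thus $ay^{\beta(a,c)}\in\langle a\rangle$. This forces
$\beta(a,c)=0$ if $a\notin\langle y\rangle$, and $\beta(a,c)=0$ holds anyway if
$a\in\langle y\rangle$. Therefore $A$ centralizes $E(T)$, and
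$E(A\cdot T)\ge E(T)A>E(T)$. It follows that $v_U$ is unitriangular when $\cT$ is ordered
by $|E(T)|$.
\end{proof}

\subsection{Normal subgroups with noncyclic center}
We come to the main technical result of the paper.

\begin{pro}\label{pro:Key}
If $Z(H)$ is not cyclic and $R$ is $p$-local, then the conclusions of Lemma
\ref{lem:Criterion} hold. In particular $M_{G,H}$ is projective.
\end{pro}

\begin{proof}
Choose normal subgroups $Z<K$ of $G$ inside $Z(H)$, with $|Z|=p$ and
$K\cong C_p\times C_p$. Then $[G,K]\le Z\le Z(G)$. Put
\[
e=\epsilon_{G,Z},\qquad \nu=\sum_C\epsilon_{C_G(C),C},\qquad
\theta=e+(1-e)\nu(1-e),
\]
where $C$ runs over the $G$-classes of subgroups of order $p$ of $H$ other than $Z$. Then
$\theta=\theta^{\op}\in I(G)$.

Fix $P$, write $I=I(P)$ and $\Gamma=G\times P$, and let $J\subseteq I$ be the span of the
$[W]$ with $Z\le W$. By \eqref{eqn:Mackey}, $e[W]=[WZ]$, and $\nu[W]$ is the sum of the
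$[C_W(C)C]$ over the $W$-classes of subgroups $C\ne Z$ of order $p$ in $H$. Hence $\nu$
preserves $J$, and $\theta$ acts as the identity on $J$ and as $\nu$ on $I/J$. By Lemma
\ref{lem:Criterion}, it suffices to prove that
\begin{equation}\label{eqn:Det}
\det(\nu\mid I/J)\equiv1\pmod p.
\end{equation}
We compute this determinant on another lattice in $\Qq\otimes I/J$. Put $s_W=|W|\,[W]$; a
similar rescaling is used by Boltje and Danz \cite{BD}. The $W$-class of $C$ has
$|W:C_W(C)|$ elements, so
\begin{equation}\label{eqn:Nu}
\nu s_W=\sum_C\frac{|W\cap C|}{p}\,s_{C_W(C)C},
\end{equation}
where the sum is now over all subgroups $C\ne Z$ of order $p$ in $H$.

\medskip
\emph{Step 1: a lattice of averages.}
Let $\cA$ be the set of subgroups $A\cong C_p\times C_p$ with $Z<A\le H$. Let $\cX$ be the
set of sections $(T,S)$ of $\Gamma$ such that
\[
T\text{ contains a member of }\cA,\quad T/S\text{ is elementary abelian},\quad
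Z\not\le S,\quad [S,K]=1.
\]
For $(T,S)\in\cX$, let $\cW(T,S)$ be the set of complements $W$ of $Z$ in $T$ with
$S\le W$. These correspond to the linear retractions $T/S\to ZS/S$, and each of them meets
$H$ nontrivially. Let $\mu(T,S)\in\Qq\otimes I/J$ be the average of the $s_W$ over
$W\in\cW(T,S)$, and let $\Lambda$ be the $\Zz$-span of these averages.

Suppose $W\cap H\ne1$ and $Z\not\le W$. As $|W:C_W(K)|\le p$, the section $(WZ,C_W(K))$
belongs to $\cX$. If $W$ centralizes $K$, then $\cW(WZ,C_W(K))=\{W\}$. Otherwise this set
has $p$ elements. They are all $K$-conjugate to $W$, because the $K$-conjugates of an
element $x\in W\setminus C_W(K)$ fill the coset $xZ$. In both cases
$\mu(WZ,C_W(K))=s_W$. So $\Lambda$ is a lattice of full rank in $\Qq\otimes I/J$.

\medskip
\emph{Step 2: the action of $\nu$ on $\Lambda$.}
For $A\in\cA$ and $x=(T,S)\in\cX$, the section
\[
A\cdot x=(C_T(A)A,\ C_S(A))
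\]
again belongs to $\cX$. We claim that
\begin{equation}\label{eqn:Average}
\nu\,\mu(x)=\sum_{A\in\cA}\mu(A\cdot x).
\end{equation}
Group the terms of \eqref{eqn:Nu} according to $A=CZ$. For each $A$ there are $p$ subgroups
$C$, and they have the same centralizer as $A$. Put $T_1=C_T(A)$ and
$S_1=S\cap T_1=C_S(A)$. Restriction of retractions from $T/S$ to the subspace $T_1/S_1$ is
surjective with fibers of equal size. So, as $W$ runs over $\cW(T,S)$, the group
$W_1=C_W(A)$ runs uniformly over the complements of $Z$ in $T_1$ containing $S_1$.

If $A\le T$, then exactly one of the $p$ subgroups $C$ lies in $W$, and it contributes
$s_{W_1}$. For each of the others, $W_1C$ contains $Z$, so the term vanishes modulo $J$. The
average is $\mu(T_1,S_1)=\mu(A\cdot x)$.

If $A\not\le T$, then $A\cap T=Z$ and $T_1A=W_1\times A$. Each $C$ contributes
$\frac1p s_{W_1C}$, and the $p$ groups $W_1C$ are exactly the members of $\cW(T_1A,S_1)$
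which meet $T_1$ in $W_1$. The average is again $\mu(A\cdot x)$. This proves
\eqref{eqn:Average}.

Thus $\nu$ preserves $\Lambda$, and its action on $\Lambda/p\Lambda$ is a quotient of the
operator $w(x)=\sum_{A\in\cA}A\cdot x$ on $\Ff_p\cX$. To obtain \eqref{eqn:Det}, it remains
to show that $w$ is unipotent.

\medskip
\emph{Step 3: unipotence of $w$.}
The group $\Gamma$ acts on $\cA$ and $\cX$ by conjugation, and by Lemma \ref{lem:Prune} we
may replace $w$ by $w_\Gamma$. In passing from $x=(T,S)$ to a term of $w_\Gamma(x)$, the
stabilizer $\Gamma_x$ can only grow and $S$ can only shrink. Hence $w_\Gamma$ is block
triangular, with one diagonal block $w_{N,S}$ for each pair $(N,S)$ that occurs as
$(\Gamma_x,S)$. Fix such a pair, put $H_0=N\cap C_H(S)$, and define $\cB$ and $\cT$ as in
Lemma \ref{lem:Normal}. The group $K$ centralizes $S$ and normalizes every subgroup
containing $Z$. So $K\le N$, and $K$ is a member of $\cB$ which is central in $H_0$.

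Suppose $A\cdot x$ is a term of $w_{N,S}(x)$. Then $N$ normalizes $A$, and $C_S(A)=S$. Also
$A\le N$, because $C_T(A)A$ stabilizes the section $A\cdot x$. So $A\in\cB$. Therefore
$w_{N,S}(x)$ is the sum of the $A\cdot x$ over those $A\in\cB$ for which
$\Gamma_{A\cdot x}=N$.

Let $\cY$ be the set of all $(T,S)\in\cX$, with the given $S$, such that $T\nor N$. It
contains the basis of the block and is closed under $x\mapsto A\cdot x$ for $A\in\cB$. Let
$(T,S)\in\cY$. Then $T=W\times Z$ with $W\cap H\ne1$, so $Z(W)\cap H\neq 1$. Thus
$\Omega_1(Z(T)\cap H)$ is a normal subgroup of $N$ which lies in $H_0$ and properly contains
$Z$. It therefore contains a member of $\cB$, that is, $T\in\cT$. By Lemma
\ref{lem:Normal}, the operator $v(x)=\sum_{A\in\cB}A\cdot x$ is unipotent on $\Ff_p\cY$.

Finally, the group $N'=N_\Gamma(N)\cap N_\Gamma(S)$ acts on $\cB$ and $\cY$, so $v_{N'}$ is
unipotent by Lemma \ref{lem:Prune}. For $x\in\cY$ we have $N\le\Gamma_x$ and
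$N'_x=N_{\Gamma_x}(N)$. Since $\Gamma_x$ is a $p$-group, $N'_x=N$ if and only if
$\Gamma_x=N$. The $x\in\cY$ with $N'_x>N$ span a $v_{N'}$-invariant subspace, and the operator
induced on the quotient is $w_{N,S}$. So every diagonal block of $w_\Gamma$ is unipotent.
\end{proof}

\section{Reduction to Roquette groups}\label{sect:Reduction}

In this section $R$ is $p$-local. We first show that the projective functors just
constructed behave like injectives with respect to all the functors $M_{G,\cH}$. We then
deduce Theorem \ref{thm:Main1}.

\begin{defn}
A pair $(G,\cH)$ is \emph{admissible} if there is $K\nor G$, with $K\cong C_p\times C_p$,
which lies in some member of $\cH$ and centralizes all members of $\cH$. Let $\cM$ be the
class of functors isomorphic to finite direct sums of functors $M_{G,\cH}$, where $G$ and
$\cH$ vary. Let $\cN$ be the subclass obtained from admissible pairs.
\end{defn}

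\begin{pro}\label{pro:Injective}
Every $N\in\cN$ is projective, and $\Ext^i(M,N)=0$ for all $M\in\cM$ and $i\ge1$.
\end{pro}

\begin{proof}
Let $(G,\cH)$ be admissible, with $K$ as in the definition, and apply Lemma
\ref{lem:Filtration}(a) with $H=C_G(K)$. Each $Q$ that occurs meets $K$ trivially, so $K$
embeds in the center of $N_H(Q)/Q$. By Proposition \ref{pro:Key} all the quotients of the
filtration are projective, and hence so is $M_{G,\cH}$.

In particular the surjection $M_{G,K}\to M_{G,\cH}$ splits. So for the second assertion we
may take $N=M_{G,K}$ and $M=M_{G',\cH'}$. Let $\pi=\pi^{\op}$ be the idempotent given by
Proposition \ref{pro:Abelian} for $K\nor G$. We use the following summand of Bouc's
Yoneda--Dress construction \cite[Section 4]{Bouc-Rational}:
\[
(\Theta F)(P)=(1\times\pi)F(P\times G).
\]
The functor $\Theta$ is exact and commutes with direct sums. Under the identification
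$RB(P\times G,Q)=RB(P,Q\times G)$, which is natural in $P$ and $Q$, left composition with
$1\times\pi$ becomes right composition with $1\times\pi^{\op}=1\times\pi$. Hence
$\Theta Y_Q\cong Y_{Q\times G}\circ(1\times\pi)$ is projective, and
\[
\Hom(\Theta Y_Q,F)\cong(1\times\pi)F(Q\times G)=\Hom(Y_Q,\Theta F)
\]
naturally in $Q$. Resolving $M$ by direct sums of functors $Y_Q$, we obtain
\[
\Ext^i(M,\Theta F)\cong\Ext^i(\Theta M,F).
\]

By Lemma \ref{lem:Criterion}, applied to $F(P\times-)$, the module $(\Theta F)(P)$ is
naturally the quotient of $F(P\times G)$ by the images of the maps $1\times\Des_C^{\op}$ with
$C\le K$ of order $p$. For $F=M_{G',\cH'}$, these images are spanned by the $[W]$, where
$W\le P\times G\times G'$ and $W\cap K\ne1$. So
\[
\Theta M_{G',\cH'}\cong M_{G\times G',\,\{K\}\cup\cH'},
\]
and in particular $\Theta Y_1\cong M_{G,K}$. The pair $(G\times G',\{K\}\cup\cH')$ is
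admissible, so $\Theta M$ is projective. Thus
$\Ext^i(M,M_{G,K})\cong\Ext^i(\Theta M,Y_1)=0$.
\end{proof}

Write $A\sim A'$ if $A\oplus N\cong A'\oplus N'$ for some $N,N'\in\cN$. Proposition
\ref{pro:Injective} gives a version of Schanuel's lemma.

\begin{lem}\label{lem:Schanuel}
Let $0\to A\to N\to M\to0$ and $0\to A'\to N'\to M'\to0$ be exact, with $N,N'\in\cN$ and
$M,M'\in\cM$. If $A\sim A'$, then $M\sim M'$.
\end{lem}

\begin{proof}
After adding members of $\cN$ to the first two terms of each sequence, we may assume
$A=A'$. The pushout of $N\leftarrow A\to N'$ is an extension of $M$ by $N'$, and also of $M'$
by $N$. Both extensions split by Proposition \ref{pro:Injective}.
\end{proof}

For a Roquette group $L\ne1$, put $\Sigma_L^j=M_{L_j,\cH_j}$, in the notation of Definition
\ref{def:Phi}. Note that $\Sigma^0_L=M_L$.

\begin{lem}\label{lem:Suspension}
For $j\ge0$ there is an exact sequence
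\begin{equation}\label{eqn:Suspension}
0\longrightarrow\Sigma_L^j\longrightarrow M_{L_{j+1},\cH'_{j+1}}\longrightarrow
\Sigma_L^{j+1}\longrightarrow0
\end{equation}
with middle term in $\cN$ and first map induced by $\Des_{\langle b_{j+1}\rangle}$. Moreover
$\Ext^i(\Sigma_L^d,F)\cong\Phi_{d-i}(F;L)$ for all $i\ge1$ and $d\ge0$.
\end{lem}

\begin{proof}
Write $a=a_{j+1}$ and $b=b_{j+1}$. The subgroup $\langle a,Z\rangle$ shows that
$(L_{j+1},\cH'_{j+1})$ is admissible. At $P$, the kernel of the natural surjection in
\eqref{eqn:Suspension} has as a basis the $[W]$ such that $W$ meets $\langle b,Z\rangle$
nontrivially and all members of $\cH'_{j+1}$ trivially. The complements of $Z$ in
$\langle b,Z\rangle$ are conjugate, so we may take
$W\cap\langle b,Z\rangle=\langle b\rangle$. This determines $W$ in its class up to
conjugation by the centralizer of $b$. The subgroup $\langle b\rangle$ is normal, hence
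central, in $W$. So $W=\langle b\rangle\times W'$ with $W'=W\cap(P\times L_j)$.

Conversely, for any $W'\le P\times L_j$, the group $\langle b\rangle\times W'$ meets
$\langle a,Z\rangle$ in $W'\cap Z$, and it meets each member of $\cH_j$ in the same subgroup
as $W'$ does. By \eqref{eqn:Basis}, the map induced by $\Des_{\langle b\rangle}$ therefore
identifies $\Sigma_L^j$ with the kernel.

Applying $\Hom(-,F)$ to \eqref{eqn:Suspension} gives the map of Definition \ref{def:Phi},
together with isomorphisms
\[
\Ext^1(\Sigma_L^{j+1},F)\cong\Phi_j(F;L),\qquad
\Ext^{i+1}(\Sigma_L^{j+1},F)\cong\Ext^i(\Sigma_L^j,F)\quad(i\ge1).
\]
It remains to treat $d=0$. A subgroup of $L$ meeting $Z$ trivially has order at most $2$,
and $C_L(C)/C$ has order $2$ for every noncentral $C$ of order $p$. By Proposition
\ref{pro:Abelian}, the sequence \eqref{eqn:Recursion} for $Z\nor L$ is thus a projective
resolution of $M_L$. This shows, over any ring, that
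\begin{equation}\label{eqn:Roquette}
\Ext^i(M_L,F)\cong\Phi_{-i}(F;L)\qquad(i\ge1),
\end{equation}
which completes the proof.
\end{proof}

For odd $p$ we can describe the list $\cR(G)$ without making choices. The subgroups that
appear are those used by Fumagalli and Shareshian \cite{FS} to determine the homotopy type
of $\cA_{\ge2}(G)$. The number $m(X)$ in Theorem \ref{thm:Main1} is an integer, since
$N_G(X)/XC_G(X)$ embeds as a $p$-subgroup in $\mathrm{Sp}_{2d(X)}(p)$.

\begin{lem}\label{lem:Count}
Let $p$ be odd and $d\ge1$. The multiplicity of $(L,d)$ in $\cR(G)$ is $\sum_Xm(X)$, where
$X$ runs over the classes of extraspecial subgroups of exponent $p$ and order $p^{2d+1}$
with $C_G(X)\cong L$.
\end{lem}

\begin{proof}
Here $L$ is cyclic. Let $a_G(d)$ be the number of subgroups $X$ as in the statement, and
let $a_G(0)$ be the number of subgroups of order $p$ with centralizer isomorphic to $L$.
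Since $|XC_G(X)|=p^{2d}|L|$, we must show that the multiplicity equals
\[
t_G(d)=p^{d^2+2d}\,|L|\,a_G(d)/|G|.
\]
We prove this for all $d\ge0$ by induction on $|G|$. It is clear for cyclic $G$. Otherwise
let $K$ be as in Definition \ref{def:R}, let $H=C_G(K)$, and let $Z\le K\cap Z(G)$ have order
$p$. Each subgroup $X$ being counted has $Z(X)=Z$, since both groups lie in the cyclic group
$C_G(X)$. In particular $a_G(0)=0$, as required.

Let $d\ge1$. As $[K,X]\le Z$, the group $K$ induces inner automorphisms on $X$, so
$K\le\Omega_1(XC_G(X))=X$. Therefore $|X:X\cap H|=p$, and $X$ has $p^{2d}$ subgroups $C$ of
order $p$ outside $H$. Now fix any $C\not\le H$ of order $p$, and put $G_C=C_H(C)$. Then
$KC$ is extraspecial of order $p^3$ and exponent $p$, its centralizer is $G_C$, and
$C_G(C)=C\times G_C$. The map $X\mapsto C_X(KC)$ is a bijection from the subgroups counted
by $a_G(d)$ which contain $C$ to those counted by $a_{G_C}(d-1)$, with inverse
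$X'\mapsto KCX'$. Counting pairs $(X,C)$ gives
\[
p^{2d}a_G(d)=\sum_C\frac{|G|}{p\,|G_C|}\,a_{G_C}(d-1),
\]
where $C$ runs over conjugacy classes. This says that $t_G(d)=\sum_Ct_{G_C}(d-1)$, which is
the recursion of Definition \ref{def:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main1}]
We show by induction on $|G|$ that
\begin{equation}\label{eqn:Stable}
M_G\sim\bigoplus_{(L,d)\in\cR(G)}\Sigma_L^d.
\end{equation}
For a Roquette group this is an equality. Otherwise let $K$ be as in Definition
\ref{def:R} and put $H=C_G(K)$. Since $|G:H|\le p$, we have the sequence
\eqref{eqn:Recursion}, and its middle term lies in $\cN$. Compare it with the direct sum of
the sequences \eqref{eqn:Suspension}, taken over all classes $C\not\le H$ and all
$(L,j)\in\cR(C_G(C)/C)$. The left terms are equivalent by induction. So the right terms are
equivalent by Lemma \ref{lem:Schanuel}, and this is \eqref{eqn:Stable}.

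The members of $\cN$ are projective. Hence for $n\ge0$, Proposition \ref{pro:Ext} and Lemma
\ref{lem:Suspension} give
\[
\wH^n(\cD_G^*;F)\cong\Ext^{n+1}(M_G,F)\cong\bigoplus_{(L,d)}\Ext^{n+1}(\Sigma_L^d,F)
\cong\bigoplus_{(L,d)}\Phi_{d-n-1}(F;L).
\]
For $p$ odd, the pairs with $d=0$ contribute nothing, and \eqref{eqn:MainOdd} follows from
Lemma \ref{lem:Count}.
\end{proof}

\begin{ex}
Let $p$ be odd, let $L\neq 1$ be cyclic, and let $G=L_{j+1}$. The only subgroup $X$ in
\eqref{eqn:MainOdd} is $\Omega_1(G)$, so
\[
\Obs(F(L_{j+1}))\cong\Phi_j(F;L)^{\oplus p^{(j+1)^2}}.
\]
Thus every summand in \eqref{eqn:MainOdd}, in any degree, already occurs in an ordinary
gluing problem for a central product of a cyclic group with an extraspecial group.
\end{ex}

\section{Gluing rational $p$-biset functors}\label{sect:Rational}

We now let $R$ be arbitrary and evaluate the formula for rational functors. By
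\cite[Theorem 3.1]{Bouc-Rational}, a $p$-biset functor $F$ is \emph{rational} if and only if
the following two conditions hold.
\begin{enumerate}
\item[(R1)] $\partial F(G)=0$ whenever $Z(G)$ is not cyclic.
\item[(R2)] If $K\nor G$ with $K\cong C_p\times C_p$, and $Z\le K\cap Z(G)$ has order $p$,
then $\Res^G_{C_G(K)}\oplus\Def^G_{G/Z}$ is injective on $F(G)$.
\end{enumerate}
Induction on a normal subgroup $C_p\times C_p$ is also the method of \cite{HTW} and of
\cite[Section 6]{CY}.

\begin{thm}\label{thm:Rational}
Let $F$ be a rational $p$-biset functor over any ring $R$. Then $\Phi_0(F;L)=\ker r_L^F$ and
$\Phi_j(F;L)=0$ for $j\ge1$. The isomorphism \eqref{eqn:Main} holds for $F$, and so does
\eqref{eqn:MainOdd} when $p$ is odd.
\end{thm}

\begin{proof}
We first show that $F[G,K]=0$ whenever $K\nor G$ and $K\cong C_p\times C_p$. Suppose $K$ is
central and $0\ne f\in F[G,K]$. Choose $N\nor G$ maximal with $\Def^G_{G/N}f\ne0$. Then
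$N\cap K=1$ and $\Def^G_{G/N}f\in\partial F(G/N)$, contradicting (R1). In general, an element
of $F[G,K]$ restricts into $F[C_G(K),K]=0$ and is killed by $\Def^G_{G/Z}$, so it is zero by
(R2). This gives the values of $\Phi_j$. Together with Proposition \ref{pro:Abelian}, it also
gives $\Ext^i(M_{G,K},F)=0$ for all $i\ge0$.

Next let $H\nor G$ have noncyclic center. We claim that $\Ext^i(M_{G,H},F)=0$ for all
$i\ge0$. Choose $K$ as above inside $Z(H)$, and filter $M_{G,K}$ as in Lemma
\ref{lem:Filtration}(a). By induction on $|G|$, the claim holds for all the quotients with
$Q\ne1$. It follows for the top quotient $M_{G,H}$ by the long exact sequence.

If $G$ is not a Roquette group, the sequence \eqref{eqn:Recursion} with $H=C_G(K)$ now gives
\[
\Ext^i(M_G,F)\cong\bigoplus_C\Ext^{i-1}(M_{C_G(C)/C},F)
\]
for all $i$, where ext-groups of negative degree are zero. Hence $\Ext^{n+1}(M_G,F)$ is the
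direct sum of the groups $\Ext^{n+1-d}(M_L,F)$ over $\cR(G)$. By \eqref{eqn:Roquette} and the
first paragraph, $\Ext^i(M_L,F)\cong\Phi_{-i}(F;L)$ for every integer $i$. Now apply
Proposition \ref{pro:Ext} and Lemma \ref{lem:Count}.
\end{proof}

\begin{ex}\label{ex:RQ}
Let $F=R\otimes R_\Qq$, where $R_\Qq$ is the functor of rational representations. This
functor is rational. For a Roquette group $L$, the module $\partial F(L)\cong R$ is generated
by the unique faithful irreducible $\Qq L$-module \cite[Section 9.3]{Bouc-Book}. If
$\rk(L)=1$, then $\Phi_0(F;L)=\partial F(L)\cong R$.

Let $L$ be dihedral or semidihedral of order $2^s$. Then this irreducible module has
dimension $2^{s-2}$, and the central involution $z$ acts as $-1$. A noncentral involution $t$
is conjugate to $tz$, so its fixed space has dimension $2^{s-3}$. Therefore each map
$\Des_C\colon\partial F(L)\to\partial F(C_L(C)/C)$ is multiplication by $2^{s-3}$. There are
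two classes $C$ in the dihedral case and one in the semidihedral case, so
\[
\Phi_{-1}(F;D_{2^s})\cong R\oplus R/2^{s-3}R,\qquad
\Phi_{-1}(F;SD_{2^s})\cong R/2^{s-3}R.
\]
\end{ex}

\begin{rem}
For $p$ odd, Theorem \ref{thm:Rational} extends \cite[Theorem 6.8 and Proposition 7.8]{CY} to
all degrees. For $p=2$, the dihedral and semidihedral groups contribute terms which are
absent from the formula stated in \cite[Theorem 6.8]{CY}. For instance, Example \ref{ex:RQ}
gives $\Obs(R_\Qq(SD_{16}))\cong\Zz/2$.
\end{rem}

The Dade group is not a rational functor, but its obstruction groups follow by the dimension
shift used in \cite[Section 7]{CY}.

\begin{cor}
Let $p$ be odd and $n\ge0$. Then $\wH^n(\cD_G^*;D)$ is free abelian of rank $\sum_Xm(X)$,
where $X$ runs over the classes of extraspecial subgroups of exponent $p$ and order
$p^{2n+5}$ with cyclic centralizer.
\end{cor}

\begin{proof}
Take $R=\Zz$. There is an exact sequence $0\to C_b\to B^*\to D\to0$, where $B^*$ is the dual
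Burnside functor, and $C_b$ is a rational subfunctor of $R_\Qq^*$ which has finite index in
every evaluation (see \cite{BY} and \cite[Section 7]{CY}). Thus $\partial C_b(L)\cong\Zz$ for
cyclic $L$. Since $\Hom(M,B^*)=\Hom_\Zz(M(1),\Zz)$ for every $M$, and $M_G(1)=\Zz$, we have
$\Ext^i(M_G,B^*)=\Ext^i_\Zz(\Zz,\Zz)=0$ for $i\ge1$. So
$\wH^n(\cD_G^*;D)\cong\wH^{n+1}(\cD_G^*;C_b)$, and Theorem \ref{thm:Rational} applies.
\end{proof}

For $n=0$ and $G$ extraspecial of order $p^5$ and exponent $p$, the rank is $p^4$, in
agreement with Bouc's calculation \cite{Bouc-Glue}.

\section{The vanishing range}\label{sect:Vanishing}

To prove Theorem \ref{thm:Main2} we need to read off the homology of $\cA_{\ge2}(G)$ from the
list $\cR(G)$. Bouc and Th\'evenaz \cite{BT-Poset} proved that this poset has the homotopy
type of a wedge of spheres. The next lemma is essentially their argument, with the dimensions
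recorded. The empty poset counts as a sphere of dimension $-1$.

\begin{lem}\label{lem:Poset}
We have $\wH_i(\cA_{\ge2}(G);\Zz)\ne0$ if and only if $i=d+\rk(L)-2$ for some
$(L,d)\in\cR(G)$.
\end{lem}

\begin{proof}
For a Roquette group of rank $1$ the poset is empty. For a Roquette group of rank $2$ it is
discrete with at least two points. In the remaining case take $K$ as in Definition
\ref{def:R}, put $H=C_G(K)$, and let $Z\le K\cap Z(G)$ have order $p$. The map $E\mapsto EZ$
deformation retracts $\cA_{\ge2}(G)$ onto the poset $\cA_{>Z}(G)$ of elementary abelian
subgroups properly containing $Z$. The subposet $\cP=\{E\mid E\cap H>Z\}$ is contractible,
by means of
\[
E\ge E\cap H\le(E\cap H)K\ge K.
\]
The elements outside $\cP$ are minimal, and they are the groups $CZ$ with $C\not\le H$ of
order $p$. The map $E\mapsto E\cap H$ identifies the link of $CZ$ with $\cA_{>Z}(C_H(C))$, and
$C_H(C)\cong C_G(C)/C$. Collapsing $\cP$, we see that $\cA_{\ge2}(G)$ is homotopy equivalent to
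the wedge, over the groups $CZ$, of the suspensions of the posets $\cA_{\ge2}(C_G(C)/C)$. The
lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
Let $h$ be the largest value of $d+\rk(L)-1$ on $\cR(G)$, with $h=0$ if the list is empty. We
claim that $M_G$ has projective dimension $h$. Since $\Phi_j(F;L)=0$ for $j<1-\rk(L)$, Theorem
\ref{thm:Main1} gives $\Ext^{h+1}(M_G,F)=0$ for all $F$. If $h\ge1$ and $(L,d)$ attains the
maximum, then $\Ext^h(M_G,F)$ has the direct summand $\Phi_{1-\rk(L)}(F;L)$. For
$F=R\otimes R_\Qq$ this summand is nonzero, by Example \ref{ex:RQ} and the hypotheses on $R$.
This proves the claim.

By Proposition \ref{pro:Ext}, condition (i) is therefore equivalent to $h\le n$. By Lemma
\ref{lem:Poset}, so is condition (ii). For $p$ odd, Lemma \ref{lem:Count} translates $h\le n$
into the condition on extraspecial subgroups. The last assertion is the case $n=0$, since an
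acyclic wedge of spheres is contractible.
\end{proof}

\begin{ex}
The poset $\cA_{\ge2}(G)$ has dimension $\rk(G)-2$. So over a $p$-local ring,
$\wH^n(\cD_G^*;F)=0$ for all $n\ge\rk(G)-1$, one degree earlier than in
\cite[Proposition 5.4]{CY}. For $p$ odd, this bound is attained by the extraspecial groups of
exponent $p$. For other groups the exact bound can be much smaller. The group $C_p\wr C_p$,
with $p$ odd, has rank $p$. It has an abelian subgroup of index $p$, and hence no extraspecial
subgroup of order $p^5$ or more, so its obstruction groups vanish for all $n\ge1$.
\end{ex}

\section{Gluing over the integers}\label{sect:Integers}

In this last section $R=\Zz$ and $p$ is odd. We detect new obstructions by reducing the
Burnside functor modulo $2$. We use Alperin's theorem \cite{Alperin}: for $p$ odd, if $E$ is
maximal among the normal elementary abelian subgroups of a $p$-group $G$, then every element
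of order $p$ in $C_G(E)$ lies in $E$.

\begin{proof}[Proof of Theorem \ref{thm:Main3}]
By Proposition \ref{pro:Ext}, all the groups $\Obs(F(G))$ vanish if and only if $M_G$ is
projective. If the elements of order $p$ commute, then $H=\Omega_1(G)$ is abelian, and
$M_G=M_{G,H}$ is projective by Proposition \ref{pro:Abelian}.

Conversely, suppose $M_G$ is projective. Then $Y_G\to M_G$ splits, so there is an idempotent
$\pi\in B(G,G)$ with $\pi F(G)=F[G,G]$ for every $F$. For $F=\Qq B^*$ this space is
$\Hom_\Zz(M_G(1),\Qq)$, which has dimension $1$. The $p$-biset functor $\Qq B$ has two
composition factors, $S_{1,\Qq}$ and $S_{C_p\times C_p,\Qq}$ (see \cite{BT-Dade} and
\cite[5.6.9]{Bouc-Book}). Each is self-dual, because its dual is a simple functor with the same
minimal group and the same value at that group. So $\Qq B$ and $\Qq B^*$ have the same
composition factors, and the direct summand $\pi B(G)$ of $B(G)$ has rank $1$. Consequently
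\begin{equation}\label{eqn:DimOne}
\dim_{\Ff_2}(\Ff_2B)[G,G]=1.
\end{equation}

Let $A$ be a maximal elementary abelian subgroup of $G$, of rank $r$. Let
$e_A\in\Zz[1/p]\otimes B(A)$ be the idempotent with mark $1$ at $A$ and mark $0$ at all proper
subgroups. Its restriction to each proper subgroup is zero. If $C\le A$ has order $p$, the
deflation formula \cite[Theorem 5.2.4]{Bouc-Book} gives
\[
\Def^A_{A/C}e_A=\Bigl(\frac1{|A|}\sum_{QC=A}|Q|\,\mu(Q,A)\Bigr)e_{A/C}
=(1-p^{r-2})\,e_{A/C},
\]
where $\mu$ is the M\"obius function of the subgroup lattice. This is zero modulo $2$. Let
$x_A$ be the image of $\Ind_A^Ge_A$ in $\Ff_2B(G)$, and let $C\le G$ have order $p$. In the
Mackey formula for $\Des_Cx_A$, only the conjugates of $A$ lying in $C_G(C)$ can contribute.
They contain $C$ by maximality, so their contributions vanish. Thus $x_A\in(\Ff_2B)[G,G]$.

The mark of $\Ind_A^Ge_A$ is the odd number $|N_G(A):A|$ at the conjugates of $A$, and is zero
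elsewhere. So the $x_A$ for distinct conjugacy classes are linearly independent. By
\eqref{eqn:DimOne}, all maximal elementary abelian subgroups of $G$ are conjugate. By Alperin's
theorem one of them is normal. It is then the only one, and it contains every element of order
$p$.
\end{proof}

\begin{ex}
Let $p$ be odd and $G=X\times C_p$, where $X$ is extraspecial of order $p^3$ and exponent $p$.
The center of $G$ is not cyclic, so the right side of \eqref{eqn:Main} is zero, and
$\Obs(F(G))=0$ for every $p$-local $F$. By Theorem \ref{thm:Main3}, there is a functor over
$\Zz$ with $\Obs(F(G))\ne0$. So Theorems \ref{thm:Main1} and \ref{thm:Main2} both fail for
$R=\Zz$.
\end{ex}

\end{document}
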